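# A short proof of Niu's theorem on AH algebras with diagonal maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Niu proved that a simple unital AH algebra with diagonal maps has no dimension growth if it has countably many extremal traces, if the fibres of its trace simplex over the states of K₀ have boundedly many extreme points, or if it has mean dimension zero. We show, by an explicit matrix construction, that such an algebra has tracial rank at most one. Niu's theorem then follows from Lin's classification of algebras of tracial rank one. The construction uses no stability theorem for vector bundles, no computation of the Cuntz semigroup and no $\mathcal Z$-stability. It also removes the uniform bound from the hypothesis on fibres.

## 1. Introduction

### Setting

Let $A=\varinjlim(A_i,\varphi_{i,j})$, with unital connecting maps. Each $A_i$ is a finite direct sum of algebras $p_XM_{r_X}(C(X))p_X$, where $X$ is compact, connected and metrizable, and $p_X$ is a projection of rank $n_X\ge1$. We call these $X$ the *spaces of level $i$*.

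The system has *diagonal maps* if, over each space $Y$ of level $j>i$, the map $\varphi_{i,j}$ is unitarily equivalent to
$$f\longmapsto\bigoplus_X\operatorname{diag}(f\circ\lambda_1,\dots,f\circ\lambda_m).$$
The list of continuous *eigenvalue maps* $\lambda_1,\dots,\lambda_m\colon Y\to X$ depends on $X$ and $Y$. For $j>i+1$ it is obtained by composition. The spaces may be infinite-dimensional, and the connecting maps need not be injective.

For a finite open cover $\alpha$, let $\mathcal D(\alpha)+1$ be the least multiplicity of a finite open refinement. The system has *mean dimension zero* if, for every $X$ and every finite open cover $\alpha$ of $X$,
$$\max_{Y\text{ of level }j}\ \frac{\mathcal D(\lambda_1^{-1}\alpha\vee\dots\vee\lambda_m^{-1}\alpha)}{n_Y}\longrightarrow0\qquad(j\to\infty).$$
Niu [N14] takes the join over all $X$ of a given level at once. This is equivalent, since $\mathcal D$ is subadditive.

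Let $\rho\colon T(A)\to S(K_0(A))$ be the canonical map from tracial states to states on $K_0$.

**Theorem.** *Let $A$ be a simple unital AH algebra with diagonal maps. Assume one of the following:*

- *(a) $T(A)$ has at most countably many extreme points;*
- *(b) each fibre $\rho^{-1}(\kappa)$ has at most countably many extreme points;*
- *(c) the system has mean dimension zero.*

*Then $A$ has tracial rank at most one, and $A$ is isomorphic to an AH algebra without dimension growth.*

Case (b) includes real rank zero. Strict comparison of positive elements follows from tracial rank at most one, without classification [L15, §5].

### Previous work

The main theorem of [N14], Theorem 1.1, gives no dimension growth under (a), or when the fibres in (b) have at most $M$ extreme points for a fixed $M$. Case (c) is also proved there. The proof has five stages.

1. The trace hypotheses give a small boundary property, which gives mean dimension zero.
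2. Mean dimension zero gives local approximation by homogeneous algebras with small ratio of dimension to rank.
3. Toms's comparison and rank-realization theorems [T08, T11] then determine the Cuntz semigroup.
4. Winter's theorem [W12] gives $\mathcal Z$-stability.
5. The classification of $\mathcal Z$-stable algebras of rational tracial rank one finishes the proof. It is due to Winter, Lin and Lin–Niu (see [W14, L11]), and builds on [L07].

Later general theorems can replace parts of this chain. Lin [L15, Theorem 1.3] obtains $\mathcal Z$-stability from stage 2. Strict comparison alone now gives $\mathcal Z$-stability here, by Thiel [Th26], by Vaccaro [V26], or by the solution of the Toms–Winter conjecture [O26, E+26]. Elliott and Niu proved $\mathcal Z$-stability of these algebras when $T(A)$ is a Bauer simplex [EN24], and showed that $\mathcal Z$-stability is equivalent to (c) [EN26]. Every proof of Niu's theorem that I know first establishes $\mathcal Z$-stability and then classifies $\mathcal Z$-stable algebras.

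### What is new

We go directly from the hypotheses to the definition of tracial rank one, in three elementary steps.

- At each point, almost all eigenvalues can be sorted into finitely many small sets, in a locally constant way (§2).
- A Cauchy matrix then yields an explicit interval algebra in a large corner (§3). This is the main new step.
- The complementary projection is stably trivial, and diagonality makes it small (§4).

These steps replace stages 1–4, including the theorems of Toms and Winter, and reduce stage 5 to the earlier theorem of Lin on which it rests. I have not found case (b), without a uniform bound, in the literature.

### The results we quote

An *interval algebra* is a finite direct sum of matrix algebras over $\mathbb C$ and $C[0,1]$. We write $\precsim$ for Cuntz subequivalence and $\sim$ for Murray–von Neumann equivalence.

A simple unital algebra $A$ has *tracial rank at most one* [L01, §3.6] if the following holds. For every finite $F\subset A$, $\varepsilon>0$ and nonzero $a\in A_+$, there is an interval algebra $B\subset A$, with unit $p$, such that
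$$\|[p,f]\|<\varepsilon,\qquad\operatorname{dist}(pfp,B)<\varepsilon\quad(f\in F),\qquad1-p\precsim a.$$
This property passes to nonzero corners, by a perturbation argument [L07, Proposition 3.4]. Apart from this and textbook facts, we quote only the following.

**Lin's theorem** ([L07, §10]; see also [L15, Theorem 1.2]). *A simple separable unital nuclear C\*-algebra which has tracial rank at most one and satisfies the UCT is isomorphic to an AH algebra without dimension growth.*

AH algebras are nuclear and satisfy the UCT. So it suffices to prove that $A$ has tracial rank at most one. We may assume that $A$ is infinite-dimensional. Then
$$\min_{Y\text{ of level }j}n_Y\longrightarrow\infty,\tag{1}$$
since otherwise an ultralimit of point evaluations would be a unital finite-dimensional representation of $A$.

## 2. Colouring the eigenvalues

Let $\alpha=(U_c)$ be a finite open cover of $X$. We call its indices $c$ *colours*. A *colouring* of maps $\lambda_1,\dots,\lambda_m\colon Y\to X$ is a family of open sets
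$$V_{s,c}\subset\lambda_s^{-1}(U_c),\qquad V_{s,c}\cap V_{s,c'}=\emptyset\quad(c\ne c').$$
The index $s$ *has colour $c$ at $y$* if $y\in V_{s,c}$. The *defect* of the colouring is the maximum, over $y\in Y$, of the number of indices with no colour at $y$.

**Lemma 1.** *Assume (a), (b) or (c). Let $\alpha$ be a finite open cover of a space $X$ of the system, and let $\eta>0$. For every $Y$ of sufficiently high level, the eigenvalue maps $Y\to X$ have a colouring of defect at most $\eta n_Y$.*

The first half of the proof combines the small-boundary idea of [LW00] with an observation on limit traces from [N14]. The second half is a version of the Kolmogorov–Ostrand covering trick [Os65].

*Proof under (a) or (b).* Suppose the conclusion fails for spaces $Y_k$ of levels $j_k\to\infty$. Fix a free ultrafilter $\omega$. Each $\mathbf y=(y_k)\in\prod_kY_k$ defines a tracial state on $A$ by
$$\tau_{\mathbf y}(\varphi_{l,\infty}(f))=\lim_{k\to\omega}\operatorname{tr}\big(\varphi_{l,j_k}(f)(y_k)\big),\qquad f\in A_l,$$
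where $\operatorname{tr}$ is the normalized trace. Projections have constant rank on the connected spaces $Y_k$, so all the $\tau_{\mathbf y}$ lie in one fibre of $\rho$.

Under either hypothesis, they therefore lie in one compact convex set with at most countably many extreme points $\tau_1,\tau_2,\dots$. By Choquet's theorem, each $\tau_{\mathbf y}$ is a countable convex combination of the $\tau_n$.

A trace $\tau$ induces a measure $\mu_\tau$ on $X$, by restriction to $C(X)p_X$. About any point of $X$, all but countably many spheres are null for every $\mu_{\tau_n}$. Cover $X$ by open balls $B_1,\dots,B_R$ with such spheres, each ball contained in a member of $\alpha$. The open sets $B_u\setminus\bigcup_{u'<u}\overline{B_{u'}}$ are disjoint and cover the complement of the spheres. Grouping them gives disjoint open sets $G_c\subset U_c$ such that the closed set $E=X\setminus\bigcup_cG_c$ satisfies
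$$\mu_{\tau_{\mathbf y}}(E)=0\qquad\text{for every }\mathbf y.$$

The sets $\lambda_s^{-1}(G_c)$ form a colouring over $Y_k$. Its defect exceeds $\eta n_{Y_k}$, so there is $y_k\in Y_k$ with $\lambda_s(y_k)\in E$ for more than $\eta n_{Y_k}$ indices $s$. For this $\mathbf y$ we get $\int h\,d\mu_{\tau_{\mathbf y}}\ge\eta$ for every continuous $h\ge1_E$. Hence $\mu_{\tau_{\mathbf y}}(E)\ge\eta$, a contradiction.

*Proof under (c).* By (c) and (1), if $Y$ has high level then $\bigvee_s\lambda_s^{-1}\alpha$ has a finite open refinement of multiplicity $d\le\eta n_Y$. Take a subordinate partition of unity $\phi_1,\dots,\phi_R$ and distinct numbers $\sigma_1,\dots,\sigma_m\in(0,1/d)$. Put
$$P_{s,u}=\{y:\ \phi_u(y)>\sigma_s,\ \text{and }\phi_{u'}(y)<\sigma_s\text{ for all }u'<u\}.$$
For fixed $s$, these sets are open and disjoint, and each lies in some $\lambda_s^{-1}(U_c)$. Grouping them gives a colouring.

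Since $\max_u\phi_u(y)\ge1/d>\sigma_s$, the index $s$ is coloured at $y$ unless $\sigma_s$ is one of the nonzero numbers $\phi_u(y)$. There are at most $d$ of these, so the defect is at most $d$. ∎

The hypotheses (a)–(c) will not be used again.

## 3. From a colouring to an interval algebra

In this section $X$ and $Y$ are arbitrary compact metrizable spaces.

**Lemma 2.** *Let $a\in M_m(C(Y))$ and $b\in M_{m'}(C(Y))$ be positive diagonal matrices with $\operatorname{rank}b(y)\le\operatorname{rank}a(y)$ for all $y$. Then there is $v\in M_{m\times m'}(C(Y))$ such that $v^*v=b$ and $\operatorname{ran}v(y)\subset\operatorname{ran}a(y)$ for all $y$. Moreover, $b\precsim a$.*

The conclusion $b\precsim a$ is obtained by Cano and Toms [CT26, §2] from a Hilbert-module identity of Robert. An earlier dimension-free comparison theorem is [N19, Theorem 7.8]. We give a direct proof with one constant matrix in general position, a device also used in [EN26, Lemma 2.1].

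*Proof.* Every square submatrix of the $m\times m'$ Cauchy matrix $K=(1/(s+t))_{s,t}$ is invertible. So every submatrix with at least as many rows as columns is injective. Hence $z=aKb$ satisfies $\ker z(y)=\ker b(y)$ for all $y$.

Take the pointwise polar decomposition $z(y)=u(y)|z(y)|$ and put $v=ub^{1/2}$. Then $v^*v=b$ and $\operatorname{ran}v(y)\subset\operatorname{ran}a(y)$.

To see that $v$ is continuous, consider the continuous functions $v_r=z(|z|+r)^{-1}b^{1/2}$ for $r>0$. We have
$$\|v(y)-v_r(y)\|\le\big\|r(|z(y)|+r)^{-1}b(y)^{1/2}\big\|.$$
The right side is continuous in $y$. It decreases to $0$ as $r\downarrow0$, because $\ker z(y)=\ker b(y)$. By Dini's theorem, $v_r\to v$ uniformly. Finally, $v_r$ has the form $ax_r$, so $b=\lim x_r^*a^2x_r\precsim a$. ∎

A *tour* of a cover $(U_c)$ is a sequence $c_1,\dots,c_L$ in which every colour occurs and $U_{c_k}\cap U_{c_{k+1}}\ne\emptyset$ for all $k<L$. Repetitions are allowed.

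**Proposition 3.** *Let $F\subset M_n(C(X))$ be finite. Let $(U_c)$ be a finite open cover of $X$ with a tour of length $L$, such that $\|f(x)-f(x')\|<\varepsilon$ whenever $f\in F$ and $x,x'\in U_c$. Suppose that $\lambda_1,\dots,\lambda_m\colon Y\to X$ have a colouring of defect $d$ in which every colour occurs more than $3L$ times at every point. Put*
$$\varphi(f)=\operatorname{diag}(f\circ\lambda_1,\dots,f\circ\lambda_m)\in M_n\otimes M_m(C(Y)).$$
*Then there is an interval algebra $B\subset M_n\otimes M_m(C(Y))$ whose unit $p$ is equivalent to a constant projection of rank $n(m-d-3L)$, such that*
$$\|[p,\varphi(f)]\|\le3\varepsilon,\qquad\operatorname{dist}(p\varphi(f)p,B)<4\varepsilon\qquad(f\in F).$$

The idea is to list the eigenvalues in the order of the tour. As $y$ varies, each entry of the sorted list moves only along the tour, so it depends on one real parameter. Lemma 2 carries out the sorting continuously.

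*Proof.* **Counting.** Let $a_c\in M_m(C(Y))$ be a positive diagonal contraction whose $s$-th entry is nonzero exactly on $V_{s,c}$. The $a_c$ are mutually orthogonal. At every point each has rank greater than $3L$, and the minimum over $Y$ of the sum of their ranks is $m-d$. In particular,
$$m':=m-d-3L>0.$$
The continuous functions $\operatorname{Tr}(a_c^{1/r})$ increase pointwise to $\operatorname{rank}a_c$ as $r\to\infty$. By compactness, for large $r$ the functions $g_c=\operatorname{Tr}(a_c^{1/r})$ satisfy
$$3L<g_c\le\operatorname{rank}a_c,\qquad\sum_cg_c>m-d-1$$
everywhere on $Y$.

**Sorting.** Let $\nu_c\le L$ be the number of times $c$ occurs in the tour. For each $y$, lay intervals $J_1(y),\dots,J_L(y)$ end to end, starting at $0$, with lengths
$$|J_k(y)|=\frac{g_{c_k}(y)}{\nu_{c_k}}-2>1.$$
Their total length is $\sum_cg_c(y)-2L>m'$, so they cover $[0,m']$. For $1\le t\le m'$, define continuous functions
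$$h_{k,t}(y)=\big|J_k(y)\cap[t-1,t]\big|,$$
and put
$$b_c=\sum_{k:\,c_k=c}\operatorname{diag}(h_{k,1},\dots,h_{k,m'}).$$
Then $\sum_kh_{k,t}=1$, so $\sum_cb_c=1$. An interval of length $\ell$ overlaps at most $\ell+2$ of the cells $[t-1,t]$. Therefore
$$\operatorname{rank}b_c\le\sum_{k:\,c_k=c}(|J_k|+2)=g_c\le\operatorname{rank}a_c.$$
Lemma 2 gives $v_c$ with $v_c^*v_c=b_c$ and $\operatorname{ran}v_c(y)\subset\operatorname{ran}a_c(y)$. These ranges are mutually orthogonal, so $v=\sum_cv_c$ is an isometry.

From now on write $v_c$ and $v$ for $1_n\otimes v_c$ and $1_n\otimes v$. Put $p=vv^*$. Then $p\sim1_{nm'}$.

**The one-parameter model.** Choose $x_c\in U_c$. For $f\in F$, let $\tilde f\colon[1,L]\to M_n$ be the piecewise linear function with $\tilde f(k)=f(x_{c_k})$. Consecutive sets of the tour intersect, so $\tilde f$ is $2\varepsilon$-Lipschitz. Put
$$\theta_t=\sum_kk\,h_{k,t}\colon Y\to[1,L],\qquad\psi(f)=\operatorname{diag}(\tilde f\circ\theta_1,\dots,\tilde f\circ\theta_{m'}).$$
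Since $|J_k|>1$, each cell overlaps at most two of the $J_k$, and these are consecutive. Hence
$$h_{k,t}(y)>0\ \Longrightarrow\ |\theta_t(y)-k|\le1\ \Longrightarrow\ \|f(x_{c_k})-\tilde f(\theta_t(y))\|\le2\varepsilon.\tag{2}$$

**The estimate.** Write $f_c=f(x_c)\otimes1$, with the identity of size $m$ or $m'$ as appropriate. Since $f_cv_c=v_cf_c$,
$$\varphi(f)v-v\psi(f)=\sum_c(\varphi(f)-f_c)v_c+\sum_cv_c(f_c-\psi(f)).$$
Evaluate at $y$ and apply this to a unit vector $\xi=(\xi_t)\in(\mathbb C^n)^{m'}$. In each sum, the $c$-th term is supported on the coordinates $s$ that have colour $c$ at $y$. So the terms of each sum are mutually orthogonal.

On the coordinates of colour $c$ we have $\|f(\lambda_s(y))-f(x_c)\|<\varepsilon$. Thus the first sum has squared norm at most
$$\varepsilon^2\sum_c\|v_c\xi\|^2=\varepsilon^2.$$
By $v_c^*v_c=1_n\otimes b_c$ and (2), the second has squared norm
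$$\sum_{k,t}h_{k,t}\,\big\|\big(f(x_{c_k})-\tilde f(\theta_t)\big)\xi_t\big\|^2\le4\varepsilon^2.$$
Therefore $\|\varphi(f)v-v\psi(f)\|\le3\varepsilon$, which gives
$$\|(1-p)\varphi(f)p\|\le3\varepsilon,\qquad\|p\varphi(f)p-v\psi(f)v^*\|\le3\varepsilon.$$
The same argument applies to $f^*$, so $\|[p,\varphi(f)]\|\le3\varepsilon$.

**The algebra.** The element $v\psi(f)v^*$ lies in
$$B=v\Big(\bigoplus_tM_n\otimes C^*(1,\theta_t)\Big)v^*\cong\bigoplus_tM_n\big(C(\theta_t(Y))\big),$$
whose unit is $p$. If $Y$ is connected, this is an interval algebra.

In general, first perturb each $\theta_t$ as follows (compare [L07, Lemma 2.4]). Divide $[1,L]$ into short closed intervals. In each one that is not contained in $\theta_t(Y)$, choose an interior point outside $\theta_t(Y)$, and move the values on either side of it to the corresponding endpoint. The new function is continuous, and its range is a finite union of intervals and points. So the resulting $B$ is an interval algebra. If the subdivision is fine enough, each $\psi(f)$ changes by less than $\varepsilon$. ∎

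## 4. Proof of the theorem

### Step 1. Normalizing the system

Start from $D_1=\bigoplus_XM_{r_X}(C(X))\supset A_1$. Use the same eigenvalue maps to build a system $(D_i)$ of sums of full matrix algebras over the same spaces, with exactly diagonal connecting maps. Let $p_i\in D_i$ be the image of $1_{A_1}$. The unitaries in the definition of diagonal maps successively identify $A_i$ with $p_iD_ip_i$, compatibly with the connecting maps.

So $A$ is a full corner of $D=\varinjlim D_i$. Hence $D$ is simple, and it suffices to treat $D$. Next replace each $D_i$ by its image in $D$. This replaces the spaces by closed subsets and restricts the eigenvalue maps. Discard any empty spaces.

Both (1) and the conclusion of Lemma 1 survive these changes. Indeed, the numbers $n_Y$ do not decrease, open covers extend from closed subsets, and colourings restrict.

We may thus assume that $A_i=\bigoplus_XM_{n_X}(C(X))$, with injective and exactly diagonal connecting maps. The spaces may now be disconnected.

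For every nonzero positive $a$ in some $A_i$, there is $\delta>0$ such that
$$\operatorname{rank}\varphi_{i,j}(a)(y)\ge\delta n_Y\qquad(y\in Y)\tag{3}$$
for all $Y$ of sufficiently high level $j$. To see this, use simplicity to find $z_1,\dots,z_R$ in some $A_j$ with $\sum_uz_uaz_u^*$ invertible, and take $\delta=1/R$.

### Step 2. Finding the interval algebra

Let a finite set $F\subset A$, $\varepsilon>0$ and a nonzero $a\in A_+$ be given. We may assume that $F\subset A_i$.

We may also assume that $a$ is a diagonal matrix at a finite level. Indeed, choose a positive $a'$ at a finite level with $\|a-a'\|<\|a\|/2$. Then $0\ne(a'-\|a\|/2)_+\precsim a$, and we compress this element to one of its nonzero diagonal entries. Fix $\delta$ for $a$ as in (3).

On each space $X$ of level $i$, use the pseudometric $\max_{f\in F}\|f(x)-f(x')\|$. Choose an open cover $(U_c)$ by sets of diameter less than $\varepsilon$, with as few members as possible. Each open set
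$$O_c=X\setminus\bigcup_{c'\ne c}\overline{U_{c'}}$$
is nonempty. Otherwise we could slightly enlarge the other members and discard $U_c$.

The connected components of the intersection graph of the cover divide $X$ into clopen pieces. Split $X$ into these pieces, and split the later spaces so that each eigenvalue map takes values in one piece. This only refines the direct-sum decompositions, and colourings restrict as before. So we may assume that the cover of each $X$ has a tour, of length $L_X$.

For $Y$ of level $j$, choose a colouring of the eigenvalue maps $Y\to X$ with least defect $d_{X,Y}$. By Lemma 1 and (1),
$$\max_{X,Y}\frac{d_{X,Y}+3L_X}{n_Y}\longrightarrow0\qquad(j\to\infty).\tag{4}$$

Apply (3) to nonzero positive scalar functions supported in the finitely many sets $O_c$. This gives $\delta'>0$ such that, for large $j$, every $c$ and every $y\in Y$, at least $\delta'n_Y$ of the points $\lambda_s(y)$ lie in $O_c$. Each such index $s$ has colour $c$ at $y$ or is uncoloured there. So every colour occurs at least $\delta'n_Y-d_{X,Y}$ times at every point.

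By (4), we can fix $j$ so large that, for all $X$ and $Y$,
$$\delta'n_Y-d_{X,Y}>3L_X,\qquad\sum_Xn_X(d_{X,Y}+3L_X)\le\frac\delta2\,n_Y.$$
Apply Proposition 3 to every pair $(X,Y)$ and take the direct sum. We obtain an interval algebra $B\subset A_j$, with unit $p$, such that
$$\|[p,f]\|\le3\varepsilon,\qquad\operatorname{dist}(pfp,B)<4\varepsilon\qquad(f\in F).$$
Moreover, $p\sim1-e$, where over each $Y$ the element $e\in A_j$ is a constant diagonal projection of rank at most $\delta n_Y/2$.

### Step 3. The remainder is small

It remains to show that $q=1-p$ satisfies $q\precsim a$. Over $A_j$ we have
$$q\oplus1\sim q\oplus p\oplus e\sim e\oplus1.$$
Let $N$ be the largest $n_Y$ at level $j$. Then $q\oplus1_N\sim e\oplus1_N$ over every space of level $j$, where $1_N$ is the $N\times N$ identity matrix.

Let $Z$ be a space of level $l>j$. List all eigenvalue maps from $Z$ to level $j$ as $\gamma_1,\dots,\gamma_R$. Pulling back gives
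$$(q\circ\gamma_u)\oplus1_N\sim(e\circ\gamma_u)\oplus1_N\qquad(1\le u\le R).$$
Exchange the summands $q\circ\gamma_u$ for $e\circ\gamma_u$ one at a time, *reusing the same copy of $1_N$*. Over $Z$, this gives
$$\varphi_{j,l}(q)\oplus1_N\sim\varphi_{j,l}(e)\oplus1_N.$$
The right side is a constant diagonal projection of rank at most $\delta n_Z/2+N$. By (1), for large $l$ this is at most $\delta n_Z$ for every $Z$.

For large $l$, the image of $a$ over $Z$ is diagonal and has rank at least $\delta n_Z$ everywhere, by (3). Lemma 2 therefore gives $q\precsim a$.

Since $\varepsilon$ was arbitrary, $A$ has tracial rank at most one. By Lin's theorem, it is isomorphic to an AH algebra without dimension growth. ∎

## References

- [CT26] A. Cano and A. S. Toms, *New structure for Villadsen algebras of the first type*, arXiv:2610.38142.
- [EN24] G. A. Elliott and Z. Niu, *On the small boundary property, $\mathcal Z$-absorption, and Bauer simplexes*, arXiv:2406.09748.
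- [EN26] G. A. Elliott and Z. Niu, *Mean dimension and radius of comparison*, arXiv:2610.11143.
- [E+26] S. Evington, S. Hua, C. Schafhauser, A. Seth, A. Tikuisis and S. White, *Regular simple nuclear C\*-algebras*, arXiv:2610.09390.
- [L01] H. Lin, *An Introduction to the Classification of Amenable C\*-Algebras*, World Scientific, 2001.
- [L07] H. Lin, *Simple nuclear C\*-algebras of tracial topological rank one*, J. Funct. Anal. 251 (2007); arXiv:math/0401240.
- [L11] H. Lin, *Asymptotic unitary equivalence and classification of simple amenable C\*-algebras*, Invent. Math. 183 (2011).
- [L15] H. Lin, *Locally AH algebras*, Mem. Amer. Math. Soc. 235 (2015); arXiv:1104.0445.
- [LW00] E. Lindenstrauss and B. Weiss, *Mean topological dimension*, Israel J. Math. 115 (2000).
- [N14] Z. Niu, *Mean dimension and AH-algebras with diagonal maps*, J. Funct. Anal. 266 (2014); arXiv:1010.0623.
- [N19] Z. Niu, *Comparison radius and mean topological dimension: Rokhlin property, comparison of open sets, and subhomogeneous C\*-algebras*, arXiv:1906.09172.
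- [O26] OpenAI, *Tracial projection methods and uniform property Gamma*, preprint, 2026, github.com/openai/math.
- [Os65] P. A. Ostrand, *Dimension of metric spaces and Hilbert's problem 13*, Bull. Amer. Math. Soc. 71 (1965).
- [Th26] H. Thiel, *Ranks of operators and pureness of C\*-algebras*, arXiv:2610.06761.
- [T08] A. S. Toms, *Stability in the Cuntz semigroup of a commutative C\*-algebra*, Proc. London Math. Soc. 96 (2008).
- [T11] A. S. Toms, *K-theoretic rigidity and slow dimension growth*, Invent. Math. 183 (2011).
- [V26] A. Vaccaro, *Stable rank one, tracial local homogeneity and uniform property $\Gamma$*, arXiv:2604.24682.
- [W12] W. Winter, *Nuclear dimension and $\mathcal Z$-stability of pure C\*-algebras*, Invent. Math. 187 (2012).
- [W14] W. Winter, *Localizing the Elliott conjecture at strongly self-absorbing C\*-algebras*, J. Reine Angew. Math. 692 (2014).
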